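\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\nag}{n^*_{\mathrm{AG}}}

\begin{document}
\title{The Maximum Length of Optimal $(r,\delta)$-LRCs with Flexible Minimum Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
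We study the largest length $n^*$ at which $q$-ary Singleton-optimal $(r,\delta)$-LRCs exist over the whole range of minimum distances. It is known that $n^*\le\delta q+r+\delta-1$. For fixed $r\ge2$ and $\delta$, earlier constructions, including those of Gao, Shi and Fang, have length at most $q+O(\sqrt q)$. By evaluating on several function fields at once, we prove that $n^*=\Theta_r(\delta q)$ for all $q$ and $\delta$ with $r+\delta-1\le q$. For instance, we obtain explicit optimal $(2,3)$-LRCs of length at least $2q-2$ for every $q\ge4$. A random construction then shows that $n^*=(1+o(1))\delta q$ whenever $\delta/(r\log q)\to\infty$, so the upper bound is asymptotically exact in this range. For fixed $r$, this exceeds the recent Kummer constructions of Ma, Qi and Wang by a factor $r-1$. Finally, for all fixed $r$ and $\delta$, we determine the best leading constant attainable by algebraic geometry codes whose optimality follows from the Goppa bound. It is $(r+\delta-1)/\gamma$, where $\gamma$ is the least positive integer such that $r+\delta-1$ is a sum of divisors of $\gamma$ that are all at least $r$.
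\end{abstract}

\section{Introduction}\label{sec:1}
Locally repairable codes (LRCs) allow a storage system to rebuild lost symbols from a few surviving ones \cite{GHSY,PKLK}. A linear $[n,k,d]_q$ code is an \emph{$(r,\delta)$-LRC} if each coordinate lies in a \emph{repair group}, that is, a set of at most $r+\delta-1$ coordinates on which the restricted code has minimum distance at least $\delta$. Such a code satisfies the Singleton-type bound \cite{PKLK}
\begin{equation}\label{eq:singleton}
d\le n-k+1-(\lceil k/r\rceil-1)(\delta-1),
\end{equation}
and it is called \emph{optimal} when equality holds. Throughout the paper we write $[m]=\{1,\dots,m\}$ and assume
\[
r\ge2,\qquad \delta\ge2,\qquad N:=r+\delta-1\le q .
\]

Gao, Shi and Fang \cite{GSF} say that a family of optimal codes has \emph{flexible minimum distances} if $d/n$ can be made to approach any given number in $[0,1]$. All their optimal codes have parameters
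\begin{equation}\label{eq:par}
[\,mN,\ tr+1,\ (m-t)N\,]_q ,
\end{equation}
where $t$ is free. We measure such families as follows.

\begin{definition}\label{def:nstar}
Let $n^*=n^*(q,r,\delta)$ be the largest value of $mN$ such that, for every $1\le t<m$, there is an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par}. The condition is empty for $m=1$, so $n^*\ge N$.
\end{definition}

\subsection{Known Results}
An optimal $(r,\delta)$-LRC with $k>r$ has $d\le\delta q$. This is known (see \cite{HXSCFY} for $\delta=2$ and \cite{HXC} in general), and Appendix~\ref{app} contains the short proof. Taking $t=1$ in \eqref{eq:par} gives
\begin{equation}\label{eq:upper}
n^*\le\delta q+N .
\end{equation}
The question of how long optimal codes with $d$ proportional to $n$ can be is studied for $\delta=2$ in \cite{GXY,LWXY}. The known constructions with flexible distances fall into two groups.

\begin{itemize}
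\item \emph{Fixed $r$ and $\delta$.} The codes of Tamo and Barg \cite{TB} and their versions on the projective line \cite{JMX,LMTZ} have length at most $q+1$. For $\delta=2$, curves of genus one and two give lengths close to $q+2\sqrt q$ and $q+4\sqrt q$ \cite{LMX,MX,HZ1,HZ2}. Gao, Shi and Fang \cite{GSF} treat $\delta\ge3$. They obtain lengths close to $q+2\sqrt q$ for certain localities $(r,3)$ and $(2,\delta)$, and $q+2g\sqrt q$ from special curves of higher genus $g$. All these lengths are at most $q+O(\sqrt q)$.\footnote{Table~I of \cite{GSF} also lists the length $4q$ for $(r,\delta)=(3,2)$, following \cite{SVV}. An optimal $(3,2)$-LRC with $k>3$ has $d\le2q$, so this length cannot be kept over the whole range of distances. We leave it out of the comparison.}

\item \emph{$\delta$ growing with $q$.} The Norm-Trace codes of \cite{GSF} have superlinear length, for special values of $N$ that are at least $\sqrt q$. Ma, Qi and Wang \cite{MQW} recently extended the method to Kummer curves with $N\mid q-1$. They show that their framework is limited to length $N(q-1)/(r-1)$, and they attain this length for $N=q-1$ and $N=(q-1)/2$ under divisibility conditions. For $r=2$ this is asymptotic to \eqref{eq:upper}. For larger $r$ a factor $r-1$ is missing.
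\end{itemize}
There are also longer optimal codes whose distance is restricted, such as the matrix-product codes of \cite{LEL}. They do not cover the range in Definition~\ref{def:nstar}.

\subsection{Motivations and Contributions}
For fixed parameters, the gap between $q+O(\sqrt q)$ and \eqref{eq:upper} is a factor $\delta$. The obstacle is that one curve of bounded genus has only about $q$ rational points. We use several curves together, and let every repair group meet each of them. The gain is governed by the following integer.

\begin{definition}
Let $\gamma=\gamma(r,N)$ be the least positive integer such that $N$ is a sum of divisors of $\gamma$, each at least $r$. Repeated summands are allowed.
\end{definition}
Clearly $r\le\gamma\le N$. We have $\gamma=r$ if $r\mid N$, and $\gamma=N$ if $N<2r$. Moreover, $N$ is a sum of copies of $r$ and one integer in $[r,2r-1]$, so
\begin{equation}\label{eq:gamma}
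\gamma\le r(2r-1).
\end{equation}

Our first result determines the order of $n^*$ for each fixed $r$, with no arithmetic condition on $q$ or $\delta$.

\begin{theorem}\label{thm:A}
Fix $r\ge2$. As $q\to\infty$, uniformly in $2\le\delta\le q-r+1$,
\[
(1-o(1))\,\frac{Nq}{2\gamma}\le n^*\le\delta q+N .
\]
The factor $2$ can be omitted if $\gamma$ divides $q-1$, $q$ or $q+1$. In particular, $n^*=\Theta_r(\delta q)$ for all $q$ and $\delta$ with $N\le q$.
\end{theorem}

The second result gives the exact asymptotics once $\delta$ is large compared with $r\log q$. Here $r$ need not be fixed.

\begin{theorem}\label{thm:B}
Put $\varepsilon=\ln(4q^r)/N$ and $\alpha=\max\{1-\sqrt{2\varepsilon},\,e^{-1-\varepsilon}\}$. Then $n^*\ge N\lfloor\alpha q\rfloor$. In particular,
\[
n^*=(1+o(1))\,\delta q\qquad\text{whenever}\qquad \frac{\delta}{r\ln q}\to\infty .
\]
\end{theorem}

The third result shows that the constant $N/\gamma$ is the limit of the algebraic method. Call a code \emph{of Goppa type} if it is an evaluation code on one or several curves, has disjoint repair groups of size $N$, and is optimal by the Goppa bound (Definition~\ref{def:goppa}). The optimal codes of \cite{GSF,MQW} are of this type. Define $\nag\le n^*$ as in Definition~\ref{def:nstar}, using only codes of Goppa type.

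\begin{theorem}\label{thm:C}
Fix $r\ge2$ and $\delta\ge2$. The implied constants below depend only on $r$ and $\delta$.
\begin{itemize}
\item[\rm(i)] For all $q$ we have $\nag\le Nq/\gamma+O(\sqrt q)$. If $\gamma$ divides $q-1$, $q$ or $q+1$, then $\nag\ge Nq/\gamma-O(1)$. Hence
$\limsup_{q\to\infty}\nag/q=N/\gamma$.
\item[\rm(ii)] If $\delta\le r$, then $\nag\le q+1+2(\delta-1)\sqrt q$.
\item[\rm(iii)] If $N$ is even, then $\nag\ge q+2\sqrt q-O(1)$ for all $q$.
\end{itemize}
\end{theorem}

Part (iii) gives codes from elliptic curves for $\delta=4,5,6,\dots$ and large $r$, a case that \cite[Section~VI]{GSF} leaves for future work. Table~\ref{tab} compares our lengths with the earlier ones. We do not determine the leading constant of $n^*$ itself for fixed $r$ and $\delta$; see Section~\ref{sec:6}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\caption{Lengths of optimal $(r,\delta)$-LRCs with flexible minimum distances. The upper bound is $\delta q+N$.}\label{tab}
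\begin{tabular}{|c|c|c|c|}\hline
Conditions & Earlier length & New length & Reference\\\hline
$(r,\delta)=(2,3)$, $q\ge4$ & $\le q+O(\sqrt q)$ & $\ge2q-2$ & Example~\ref{ex}\\\hline
$r,\delta$ fixed, $r\mid N$, $r\mid q-1$ & $\le q+O(\sqrt q)$ & $N(q-1)/r$ & Theorem~\ref{thm:explicit}\\\hline
$r,\delta$ fixed, $\gamma\mid q\pm1$ or $\gamma\mid q$ & $\le q+O(\sqrt q)$ & $Nq/\gamma-O(1)$ & Corollary~\ref{cor:gamma}(i)\\\hline
$r,\delta$ fixed, any $q$ & $\le q+O(\sqrt q)$ & $Nq/(2\gamma)-O(1)$ & Corollary~\ref{cor:gamma}(ii)\\\hline
$r$ fixed, $\delta/\ln q\to\infty$ & $N(q-1)/(r-1)$ for special $N$ & $(1-o(1))\delta q$ & Theorem~\ref{thm:B}\\\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. Taking repair groups to be the fibers of a function goes back to \cite{TB,BTV}. The codes of Section~\ref{sec:2.2} are the ``baseline codes'' of \cite{SVV}, with the message space used in \cite{LMX,MX,GSF}. The automorphism groups are those of \cite{JMX,MX}. Counting split fibers in a Galois closure follows \cite{Mic,LMTZ}, and the proof of Theorem~\ref{thm:B} is a union bound of Gilbert--Varshamov type.

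\subsection{Organization}
Section~\ref{sec:2} collects the preliminaries. Section~\ref{sec:3} gives the constructions from products of function fields. Section~\ref{sec:4} gives the random construction and proves Theorems~\ref{thm:B} and~\ref{thm:A}. Section~\ref{sec:5} bounds the length of codes of Goppa type and proves Theorem~\ref{thm:C}. Section~\ref{sec:6} discusses what remains open.

\section{Preliminaries}\label{sec:2}
\subsection{Algebraic Function Fields}\label{sec:2.1}
Function fields have full constant field $\F_q$. For a function field $E$ we write $g(E)$ for its genus, $\Pbb^1_E$ for its set of rational places, and $\Lcal(D)$ for the Riemann--Roch space of a divisor $D$. The divisor, zero divisor and pole divisor of $w$ are $(w)$, $(w)_0$ and $(w)_\infty$. We use the following facts from \cite{Sti}, where $g=g(E)$.
\begin{itemize}
\item If $\deg D\ge0$, then $\dim\Lcal(D)\le\deg D+1$. If $\deg D\ge2g-1$, then $\dim\Lcal(D)=\deg D+1-g$ (Riemann--Roch). If $0\le\deg D\le2g-2$, then $\dim\Lcal(D)\le1+\frac12\deg D$ (Clifford).
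\item If $E$ is the compositum of subfields $E'$ and $E''$ with $[E:E']=n'$ and $[E:E'']=n''$, then $g\le n'g(E')+n''g(E'')+(n'-1)(n''-1)$ (Castelnuovo).
\item $|\Pbb^1_E|\le q+1+2g\sqrt q$ (Hasse--Weil).
\item A subfield of $\F_q(x)$ that properly contains $\F_q$ is rational (L\"uroth).
\item A place that splits completely in several finite separable extensions splits completely in the compositum of their Galois closures.
\end{itemize}
We say that $a\in\F_q$ \emph{splits} in an extension of $\F_q(z)$ if the zero of $z-a$ splits completely in it. Such an extension is necessarily separable.

\begin{lemma}\label{lem:split}
Let $G\le\Aut(E/\F_q)$ be a finite group with $E^G=\F_q(z)$. Then at least $(|\Pbb^1_E|-2g(E))/|G|-3$ elements of $\F_q$ split in $E$.
\end{lemma}
\begin{proof}
By the Hurwitz formula, the different of $E/E^G$ has degree $2g(E)-2+2|G|$. This bounds the number of ramified places. The unramified rational places form $G$-orbits of size $|G|$, each lying over a rational place that splits completely. At most one orbit lies over the pole of $z$.
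\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $1\le h\le\sqrt q$ be an integer. There is an elliptic function field $E/\F_q$ such that $h$ divides $|\Pbb^1_E|$ and $|\Pbb^1_E|\ge q+2\sqrt q-2h$.
\end{lemma}
\begin{proof}
Let $p$ be the characteristic. By \cite[Theorem 4.1]{Wat}, for every integer $b$ with $|b|\le2\sqrt q$ and $p\nmid b$ there is an elliptic function field with $q+1+b$ rational places. Let $b$ be the largest integer with $b\le2\sqrt q$ and $h\mid q+1+b$. If $p\nmid b$, we are done. Otherwise $p\nmid q+1+b$, so $p\nmid h$, and we use $b-h$ instead.
\end{proof}

For an elliptic function field $E=\F_q(x,y)$ in Weierstrass form, $\Pbb^1_E$ is an abelian group. For a subgroup $H$, the maps $P\mapsto\pm P+Q$ with $Q\in H$ form a subgroup $G_H\le\Aut(E/\F_q)$ of order $2|H|$ (see \cite{MX}). It contains the involution $P\mapsto-P$, so $E^{G_H}\subseteq\F_q(x)$. Hence $E^{G_H}$ is rational.

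\subsection{Fibered Codes}\label{sec:2.2}
Call an $r\times N$ matrix over $\F_q$ \emph{good} if its first row is $(1,\dots,1)$ and all its $r\times r$ minors are nonzero. A good matrix generates an $[N,r,\delta]_q$ code. For $u\ge0$ let
\[
V_u=\{f=(f_0,\dots,f_{r-1})\in\F_q[z]^r:\ \deg f_0\le u,\ \deg f_i\le u-1\text{ for }i\ge1\},
\]
a space of dimension $ur+1$. Given a set $Z\subseteq\F_q$ of size $m$ and good matrices $M_a$ for $a\in Z$, put
\[
c(f)=\big(f(a)M_a\big)_{a\in Z}\in\F_q^{mN}.
\]

\begin{lemma}\label{lem:fibered}
Let $1\le t<m$. Suppose that $c(f)$ has at most $tN$ zero coordinates for every nonzero $f\in V_t$. Then $c(V_t)$ is an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par}.
\end{lemma}
\begin{proof}
On the block indexed by $a$, the code restricts to the row space of $M_a$. So it is an $(r,\delta)$-LRC. The hypothesis shows that $c$ is injective on $V_t$ and that $d\ge(m-t)N$. For $k=tr+1$, the right side of \eqref{eq:singleton} is $mN-tr-t(\delta-1)=(m-t)N$.
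\end{proof}

\section{Constructions of Optimal $(r,\delta)$-LRCs via Products of Function Fields}\label{sec:3}
\subsection{A General Framework}
Let $E_1,\dots,E_s$ be finite extensions of $F=\F_q(z)$, not necessarily distinct, whose degrees $N_j=[E_j:F]$ satisfy
\[
N_1+\dots+N_s=N .
\]
We work in the ring $E_1\times\dots\times E_s$. A place of this ring is a pair consisting of an index $j$ and a place of $E_j$. An element is evaluated there through its $j$-th component. Let $D_j$ be the pole divisor of $z$ in $E_j$, and put $W=\Lcal(D_1)\times\dots\times\Lcal(D_s)$.

Call $a\in\F_q$ \emph{split} if it splits in every $E_j$. In that case let $R_a$ be the set of the $N$ places above it. Given $w_0=1$ and $w_1,\dots,w_{r-1}\in W$, define
\begin{equation}\label{eq:Ma}
M_a=\big(w_i(P)\big)_{0\le i<r,\ P\in R_a}.
\end{equation}

\begin{proposition}\label{prop:framework}
Assume that $N_j\ge r$ for all $j$. Let $Z$ be a set of $m$ split elements such that $M_a$ is good for every $a\in Z$. Then, for every $1\le t<m$, the code $c(V_t)$ is an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par}.
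\end{proposition}
\begin{proof}
Let $f\in V_t$ be nonzero and put $\phi=\sum_if_i(z)w_i$. The $j$-th component $\phi_j$ lies in $\Lcal(tD_j)$, and the vector of values of $\phi$ on $R_a$ is $f(a)M_a$.

Suppose that $\phi_j=0$ for some $j$. For each $a\in Z$, the vector $f(a)M_a$ then has at least $N_j\ge r$ zeros. Since $M_a$ is good, $f(a)=0$. As $|Z|>t$, this forces $f=0$, a contradiction.

So every $\phi_j$ is nonzero and vanishes at no more than $tN_j$ evaluation places. In total $c(f)$ has at most $tN$ zeros, and Lemma~\ref{lem:fibered} applies.
\end{proof}

The main difficulty in \cite{GSF} is to make every local matrix good. We only make one of them good, and show that almost all the others follow.

\begin{proposition}\label{prop:generic}
Assume that $N_j\ge r+\max\{0,2g(E_j)-1\}$ for all $j$, and that there are $\ell>N^r$ split elements. Then $w_1,\dots,w_{r-1}\in W$ can be chosen so that $M_a$ is good for at least $\ell-N^r$ of them.
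\end{proposition}
\begin{proof}
Fix a split element $a_0$, and let $I\subseteq R_{a_0}$ with $|I|\le r$. Subtracting from $D_j$ the places of $I$ that belong to $E_j$ leaves a divisor of degree at least $2g(E_j)-1$. By Riemann--Roch, the evaluation map $W\to\F_q^I$ is onto.

We choose the $w_i$ in turn so that all maximal minors of rows $0,\dots,i$ of $M_{a_0}$ are nonzero. This holds for $i=0$. Suppose it holds for $i-1$, where $1\le i<r$. For $|I|=i+1$, the minor on the columns $I$ is a linear combination of the values $w_i(P)$, $P\in I$, with nonzero coefficients. It is therefore a nonzero linear function of $w_i\in W$. We must avoid $\binom N{i+1}\le N^r<q$ hyperplanes, and these do not cover $W$. Thus $M_{a_0}$ can be made good.

Let $\Omega$ be the disjoint union, over $j$, of the sets of $F$-embeddings of $E_j$ in a separable closure of $F$. Then $|\Omega|=N$, and each $\sigma\in\Omega$ acts on $W$ through the relevant component. Put
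\[
\Delta=\prod_{I\subseteq\Omega,\ |I|=r}\det\big(\sigma(w_i)\big)_{0\le i<r,\ \sigma\in I}^{\,2}.
\]
This product is Galois invariant, so $\Delta\in F$. The components of $w_i$ have poles only above the pole of $z$, so they are integral over $\F_q[z]$. The components of $w_i/z$ have poles only above the zero of $z$, so they are integral over $\F_q[1/z]$. Since $w_0=1$, it follows that $\Delta\in\F_q[z]$ and
\[
\deg\Delta\le2(r-1)\binom Nr\le N^r .
\]

If $a$ is split, the embeddings can be taken with values in $\F_q((z-a))$. They then correspond bijectively to the places $P\in R_a$, and $\sigma(w_i)$ has constant term $w_i(P)$. Hence $\Delta(a)$ is the product of the squares of the $r\times r$ minors of $M_a$. In particular $\Delta(a_0)\ne0$. So $\Delta\neq0$, and $M_a$ fails to be good for at most $N^r$ split elements $a$.
\end{proof}

The codes of Proposition~\ref{prop:framework} are of Goppa type; see Definition~\ref{def:goppa} and the sentence after it. We therefore state the bounds of this section for $\nag$. They hold for $n^*$ as well.

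\subsection{Explicit Constructions}
In the simplest cases no fiber has to be discarded.

\begin{theorem}\label{thm:explicit}
Let $h\ge r$ be a divisor of $N$.
\begin{itemize}
\item[\rm(i)] If $h\mid q-1$, then $\nag\ge N(q-1)/h$.
\item[\rm(ii)] If $h\mid q$, then $\nag\ge Nq/h$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $s=N/h$ and $E_1=\dots=E_s=\F_q(x)$.

(i) Take $z=x^h$, and let $\mu_h\le\F_q^*$ be the subgroup of order $h$. Since $s\le q/h$ and $h\ge2$, we have $s\le(q-1)/h$. Choose $c_1,\dots,c_s$ in distinct cosets of $\mu_h$. Let $w=(c_1x,\dots,c_sx)$ and $w_i=w^i$. These lie in $W$ because $i<r\le h$. Each of the $(q-1)/h$ elements $a=b^h$ with $b\ne0$ is split. The values of $w$ on $R_a$ are the $N$ distinct elements $c_jb\zeta$, where $j\in[s]$ and $\zeta\in\mu_h$. So $M_a$ is a Vandermonde matrix and is good. Apply Proposition~\ref{prop:framework}.

(ii) Let $U$ be an additive subgroup of $\F_q$ of order $h$, and take $z=\prod_{u\in U}(x-u)$. Choose $c_1,\dots,c_s$ in distinct cosets of $U$, and let $w=(x+c_1,\dots,x+c_s)$ and $w_i=w^i$. The $q/h$ values of $z$ on $\F_q$ are split, and again $w$ takes $N$ distinct values on each $R_a$.
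\end{proof}

\begin{example}\label{ex}
Let $q\ge5$ be odd and $c\in\F_q\setminus\{0,\pm1\}$. For $\deg f_0\le t$ and $\deg f_1\le t-1$, form the word
\[
\Big(\big(f_0(b^2)+bf_1(b^2)\big)_{b\in\F_q^*}\ \Big|\ \big(f_0(b^2)+cbf_1(b^2)\big)_{b\in\F_q^*}\Big).
\]
A repair group consists of the positions $\pm b$ in both halves. For $1\le t<(q-1)/2$ this is an optimal $(2,3)$-LRC with parameters $[2q-2,\,2t+1,\,2q-2-4t]_q$. For even $q\ge4$, Theorem~\ref{thm:explicit}(ii) gives length $2q$.
\end{example}

\subsection{Constructions via Automorphism Groups}
To handle every $N$ and every $q$, we take the $E_j$ inside one Galois extension.

\begin{theorem}\label{thm:groups}
Let $G\le\Aut(E/\F_q)$ be a finite group such that $E^G$ is rational. Let $G_1,\dots,G_s$ be subgroups whose indices $N_j$ sum to $N$ and satisfy $N_j\ge r+\max\{0,2g(E^{G_j})-1\}$. Then
\[
\nag\ge N\left(\frac{|\Pbb^1_E|-2g(E)}{|G|}-3-N^r\right).
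\]
\end{theorem}
\begin{proof}
We may assume that the right side is positive. Write $E^G=\F_q(z)$ and put $E_j=E^{G_j}$. An element that splits in $E$ splits in every $E_j$. Now apply Lemma~\ref{lem:split}, Proposition~\ref{prop:generic} and Proposition~\ref{prop:framework}.
\end{proof}

\begin{corollary}\label{cor:gamma}
The following bounds hold.
\begin{itemize}
\item[\rm(i)] If $\gamma$ divides $q-1$, $q$ or $q+1$, then $\nag\ge Nq/\gamma-N(N^r+3)$.
\item[\rm(ii)] If $\gamma\le\sqrt q$, then $\nag\ge Nq/(2\gamma)-N(N^r+4)$.
\end{itemize}
\end{corollary}
\begin{proof}
Write $N=N_1+\dots+N_s$ with $N_j\mid\gamma$ and $N_j\ge r$. Recall that a finite abelian group has a subgroup of every index dividing its order.

(i) The group $\Aut(\F_q(x)/\F_q)\cong\mathrm{PGL}_2(\F_q)$ has abelian subgroups of orders $q-1$, $q$ and $q+1$. So it has an abelian subgroup $G$ of order $\gamma$. Choose $G_j\le G$ of index $N_j$. All fixed fields are rational, and Theorem~\ref{thm:groups} applies with $E=\F_q(x)$.

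(ii) Take $E$ from Lemma~\ref{lem:elliptic} with $h=\gamma$, so that $|\Pbb^1_E|\ge q$. Choose $H\le\Pbb^1_E$ of order $\gamma$ and $H_j\le H$ of index $N_j$. Apply Theorem~\ref{thm:groups} with $G=G_H$ and $G_j=G_{H_j}$. These groups have rational fixed fields, and $|G|=2\gamma$.
\end{proof}

With a single component we obtain codes from curves of any genus.

\begin{corollary}\label{cor:single}
The following bounds hold.
\begin{itemize}
\item[\rm(i)] Suppose that $G\le\Aut(E/\F_q)$ has order $N$, that $E^G$ is rational, and that $\delta\ge2g(E)$. Then $\nag\ge|\Pbb^1_E|-2g(E)-N(N^r+3)$.
\item[\rm(ii)] If $N$ is even and $N\le2\sqrt q$, then $\nag\ge q+2\sqrt q-N(N^r+5)$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), take $s=1$ and $G_1$ trivial in Theorem~\ref{thm:groups}. For (ii), take $E$ from Lemma~\ref{lem:elliptic} with $h=N/2$, and apply (i) to $G_H$ with $|H|=N/2$.
\end{proof}

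\section{Constructions of Optimal $(r,\delta)$-LRCs via Random Local Codes}\label{sec:4}
When $N$ is large we can dispense with curves and choose the matrices $M_a$ independently. It is important to randomize the whole local code. If only the evaluation points of a Vandermonde matrix were random, some messages would have $r-1$ roots available in every fiber, and a factor $r-1$ would be lost.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $0<\alpha<1$ and
\begin{equation}\label{eq:alpha}
\alpha e^{1-\alpha}\le e^{-\varepsilon}.
\end{equation}
This is immediate if $\alpha=e^{-1-\varepsilon}$. If $\alpha=1-\sqrt{2\varepsilon}$, it follows from $\ln\alpha+1-\alpha\le-(1-\alpha)^2/2$.

Let $m=\lfloor\alpha q\rfloor$, and fix $Z\subseteq\F_q$ of size $m$. Since $N\le q$, there is a good Vandermonde matrix $M$. Let $\Gamma$ be the group of invertible $r\times r$ matrices with first row $e_0=(1,0,\dots,0)$. Choose $A_a\in\Gamma$ independently and uniformly for $a\in Z$, and put $M_a=A_aM$. Every $M_a$ is good.

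\emph{Step 1: one block.} Fix a nonzero $v\in\F_q^r$, and let $X$ be the number of zeros of $vM_a$. If $v\in\F_qe_0$, then $X=0$. Otherwise $vA_a$ is uniform on $\F_q^r\setminus\F_qe_0$, because $\Gamma$ acts transitively on this set. For $1\le i\le r$, the probability that $i$ given coordinates of $vM_a$ all vanish is then
\[
\frac{q^{r-i}-1}{q^r-q}\le q^{-i}.
\]
For $i>r$ it is zero. In both cases, for $\theta\ge1$,
\begin{equation}\label{eq:mgf}
\mathbb E\,\theta^X=\sum_{i=0}^N(\theta-1)^i\,\mathbb E\binom Xi\le\Big(1+\frac{\theta-1}q\Big)^N\le e^{(\theta-1)N/q}.
\end{equation}

\emph{Step 2: primitive messages.} Call $f\in\F_q[z]^r$ \emph{primitive} if its entries have greatest common divisor $1$. Then $f(a)\ne0$ for all $a\in Z$. Let $X_f$ be the number of zeros of $c(f)$. Apply \eqref{eq:mgf} with $\theta=1/\alpha$ to the $m\le\alpha q$ independent blocks. For $u\ge1$, Markov's inequality and \eqref{eq:alpha} give
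\[
\Pr[X_f>uN]\le\alpha^{uN}e^{(1-\alpha)N}\le\big(\alpha e^{1-\alpha}\big)^{uN}\le(4q^r)^{-u}.
\]
Up to scalars, $V_u$ has fewer than $2q^{ur}$ nonzero elements. Since $\sum_{u\ge1}2\cdot4^{-u}=2/3<1$, we can fix the matrices $A_a$ so that
\begin{equation}\label{eq:prim}
X_f\le uN\qquad\text{for all }u\ge0\text{ and all primitive }f\in V_u .
\end{equation}
The case $u=0$ is automatic, because $V_0=\F_qe_0$.

\emph{Step 3: all messages.} Let $1\le t<m$, and let $f\in V_t$ be nonzero. Write $f=\psi\tilde f$, where $\psi\in\F_q[z]$ has degree $b\le t$ and $\tilde f\in V_{t-b}$ is primitive. The factor $\psi$ annihilates at most $b$ blocks. On the other blocks, $c(f)$ and $c(\tilde f)$ have the same zeros. By \eqref{eq:prim}, $c(f)$ has at most $bN+(t-b)N=tN$ zeros. Lemma~\ref{lem:fibered} now gives $n^*\ge mN$.

Finally, suppose that $\delta/(r\ln q)\to\infty$. Then $\alpha\to1$, $N/\delta\to1$ and $q\to\infty$. So the lower bound and \eqref{eq:upper} are both $(1+o(1))\delta q$.
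\end{proof}

\begin{remark}
Theorem~\ref{thm:B} is an existence result, but it needs no divisibility condition. For $N=q-1$ it gives length $(1-o(1))q^2$ whenever $r=o(q/\ln q)$, compared with $(q-1)^2/(r-1)$ in \cite{MQW}. For $N=q-1$ and $r=\lfloor\beta q\rfloor$ with $0<\beta<1$ fixed, it still gives length $\Omega(q^{2-\beta})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bound is \eqref{eq:upper}. If $N>(\ln q)^2$, Theorem~\ref{thm:B} gives $n^*\ge(1-o(1))Nq$. If $N\le(\ln q)^2$, then $N^r=o(q)$, and $\gamma$ is bounded by \eqref{eq:gamma}. Corollary~\ref{cor:gamma} then gives both lower bounds. All error terms are uniform in $\delta$.

By \eqref{eq:gamma}, it follows that $n^*\ge\delta q/(4r^2)$ for all $q$ beyond some $q_0(r)$. For $q\le q_0(r)$ we have $n^*\ge N\ge\delta q/q_0(r)$. Since also $n^*\le(\delta+1)q$, we conclude that $n^*=\Theta_r(\delta q)$.
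\end{proof}

\section{Length Upper Bounds for Optimal $(r,\delta)$-LRCs of Goppa Type}\label{sec:5}
\subsection{Codes of Goppa Type}
\begin{definition}\label{def:goppa}
Let $\Ccal$ be an optimal $(r,\delta)$-LRC with parameters \eqref{eq:par}, where $1\le t<m$. We say that $\Ccal$ is \emph{of Goppa type} if there are function fields $E_1,\dots,E_s$, divisors $D_j$ of $E_j$, sets $\Pcal_j\subseteq\Pbb^1_{E_j}$ disjoint from the support of $D_j$, and a subspace $V\subseteq\Lcal(D_1)\times\dots\times\Lcal(D_s)$ with the following properties.
\begin{itemize}
\item[(G1)] Each projection $V\to\Lcal(D_j)$ is injective, and $\sum_j\deg D_j\le tN$.
\item[(G2)] $\Ccal$ is obtained by evaluating $V$ on the disjoint union of the $\Pcal_j$. This union is partitioned into repair groups $R_1,\dots,R_m$ of size $N$.
\end{itemize}
\end{definition}
The proof of Proposition~\ref{prop:framework} shows that the codes constructed there have these properties, with the divisors $t(z)_\infty$. Condition (G1) says that counting zeros on each curve already gives $d\ge(m-t)N$. The definition places no restriction on the genera, and it does not assume that the repair groups are fibers of a function.

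Fix such a code. By (G1), evaluation is injective on $V$, so $\dim V=tr+1$. Also, every nonzero element of $V$ is a unit of $E_1\times\dots\times E_s$. A divisor of this ring is an $s$-tuple of divisors. We write $D=(D_1,\dots,D_s)$, and we view $R_i$ as the divisor $(R_{i,1},\dots,R_{i,s})$, where $R_{i,j}$ is the sum of the places of $R_i$ that belong to $E_j$. For $K\subseteq[m]$, let $V(K)$ be the space of elements of $V$ that vanish on $R_i$ for all $i\in K$.

\begin{lemma}\label{lem:structure}
The following statements hold.
\begin{itemize}
\item[\rm(i)] If $|J|=t$, then $V(J)$ is spanned by one element $c_J$, and $(c_J)=\sum_{i\in J}R_i-D$.
\item[\rm(ii)] If $|K|=t-1$, then $\dim V(K)=r+1$.
\item[\rm(iii)] For each $j$, the divisors $R_{1,j},\dots,R_{m,j}$ are linearly equivalent and satisfy $\dim\Lcal(R_{i,j})\ge r+1$. Their common degree $N_j$ is at least $r$.
\item[\rm(iv)] If $q\ge N^2$, then $g(E_j)\le(N-1)^2$ for all $j$.
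\end{itemize}
\end{lemma}
\begin{proof}
By the Singleton bound, the restriction of $\Ccal$ to a repair group has dimension at most $r$. Hence $\dim V(K)\ge(t-|K|)r+1$.

(i) Let $c\in V(J)$ be nonzero. The divisor $(c)+D-\sum_{i\in J}R_i$ is effective in each component, and its total degree is at most $0$. So it is zero. Two such elements are therefore proportional in $E_1$, and hence proportional in $V$ by (G1).

(ii) For $i\notin K$, evaluation of $V(K)$ on $R_i$ has kernel $V(K\cup\{i\})$, of dimension one. Its image has dimension at most $r$, so $\dim V(K)=r+1$. We also see that the image is all of $\Ccal|_{R_i}$, which is thus an $[N,r,\delta]_q$ MDS code.

(iii) Given $i\ne l$, choose $K$ of size $t-1$ avoiding both. The element $z=c_{K\cup\{i\}}/c_{K\cup\{l\}}$ has divisor $R_i-R_l$. The space $U=c_{K\cup\{l\}}^{-1}V(K)$ has dimension $r+1$, and it projects injectively into each $\Lcal(R_{l,j})$. So $r+1\le\dim\Lcal(R_{l,j})\le N_j+1$.

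(iv) Keep the notation of (iii). The values of $U$ on $R_i$ form an MDS code of dimension $r\ge2$. So for distinct $P,P'\in R_i$, the linear function $w\mapsto w(P)-w(P')$ is nonzero on $U$. Since $\binom N2<q$, some $w\in U$ takes $N$ distinct values on $R_i$.

Now regard $z$ and $w$ as elements of $E_j$. We have $[E_j:\F_q(z)]=N_j$, and the zero of $z$ already has $N_j$ distinct extensions in $\F_q(z,w)$. Therefore $E_j=\F_q(z,w)$. The function $w$ is nonconstant and $[E_j:\F_q(w)]\le N_j$. Castelnuovo's inequality gives $g(E_j)\le(N_j-1)^2$.
\end{proof}

\subsection{The Repair Groups Are Fibers}
Let $z\in E_1\times\dots\times E_s$ be nonconstant in each component. The \emph{fibers} of $z$ are the divisors $(z-a)_0$ with $a\in\F_q$, together with $(z)_\infty$.

\begin{proposition}\label{prop:pencil}
Assume that $\delta>r$, $t\ge r$, $m-t>r^2+r$ and $m\ge4r^2+2r$. Then $R_1,\dots,R_m$ are fibers of a single element $z$.
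\end{proposition}
\begin{proof}
\emph{Step 1: circuits.} For each $i$ and $j$, choose $f_{i,j}\in E_j$ with divisor $R_{i,j}-R_{1,j}$. Let $B\subseteq[m]$ have at most $r+2$ elements, and let $K$ be a set of $t-1$ indices outside $B$. Such a $K$ exists because $m-t>r$. For $b\in B$, the $j$-th component of $c_{K\cup\{b\}}$ is a nonzero scalar multiple of $f_{b,j}$ times a function that does not depend on $b$. By (G1), the family $(c_{K\cup\{b\}})_{b\in B}$ is linearly dependent over $\F_q$ if and only if $(f_{b,j})_{b\in B}$ is. This property therefore depends on neither $K$ nor $j$.

Call a minimal set $B$ with this property a \emph{circuit}. By Lemma~\ref{lem:structure}(ii), any $r+2$ indices contain a circuit. A circuit has at least three elements, because distinct repair groups are disjoint.

Let $B$ be a circuit and $l\in B$. Rescale the elements $c_{K\cup\{b\}}$, $b\in B$, by nonzero scalars so that they sum to zero, and put $y_b=c_{K\cup\{b\}}/c_{K\cup\{l\}}$. Then
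\begin{equation}\label{eq:y}
y_l=1,\qquad(y_b)=R_b-R_l\quad(b\in B),\qquad\sum_{b\in B}y_b=0 .
\end{equation}
These conditions determine the $y_b$. Indeed, the $j$-th component of $y_b$ is a scalar multiple of $f_{b,j}/f_{l,j}$, and the linear relation among the $f_{b,j}$ is unique up to a scalar. Thus $y_b$ does not depend on $K$, and
\begin{equation}\label{eq:swap}
y_b\,c_{K\cup\{l\}}\in\F_q^*\,c_{K\cup\{b\}}\qquad\text{for every $K$ of size $t-1$ disjoint from $B$.}
\end{equation}

\emph{Step 2: $r$ disjoint circuits.} Let $B_1,\dots,B_r$ be disjoint circuits. In each $B_\nu$ choose distinct indices $l_\nu$ and $b_\nu$. Let $z_\nu$ be the element $y_{b_\nu}$ given by \eqref{eq:y} for $B=B_\nu$ and $l=l_\nu$. We claim that, for every $i\notin B_1\cup\dots\cup B_r$, there are $\nu\in[r]$ and $a\in\F_q$ with $R_i=(z_\nu-a)_0$.

The circuits contain at most $r^2+2r$ indices, and $m-t>r^2+r$. So we can choose a set $K_0$ of $t-r$ indices that avoids $i$ and all the circuits. Put $J=K_0\cup\{l_1,\dots,l_r\}$. Use \eqref{eq:swap} to replace $l_\nu$ by $b_\nu$, one index at a time. This shows that $c_J\prod_{\nu\in S}z_\nu\in V$ for every $S\subseteq[r]$. Hence
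\[
c_J\prod_{\nu\in S}(z_\nu-a_\nu)\in V\qquad\text{for all }S\subseteq[r]\text{ and all }a_\nu\in\F_q .
\]
Neither $c_J$ nor any $z_\nu$ has a zero or a pole on $R_i$. A nonzero word of $\Ccal|_{R_i}$ has at most $r-1$ zeros. Therefore a product $\prod_{\nu\in S}(z_\nu-a_\nu)$ that vanishes at $r$ places of $R_i$ vanishes on all of $R_i$.

Suppose that no $z_\nu$ is constant on $R_i$. Taking $|S|=1$, we see that each $z_\nu$ takes any given value at most $r-1$ times on $R_i$. Fix $P\in R_i$. For each $\nu$, there are at least $N-r+1=\delta>r$ places of $R_i$ where $z_\nu$ differs from $z_\nu(P)$. So we can choose distinct $P_1,\dots,P_r\in R_i$ with $z_\nu(P_\nu)\ne z_\nu(P)$. The product $\prod_{\nu=1}^r(z_\nu-z_\nu(P_\nu))$ vanishes at $P_1,\dots,P_r$ but not at $P$, a contradiction.

Thus some $z_\nu$ has a constant value $a$ on $R_i$. The pole divisor of $z_\nu-a$ is $R_{l_\nu}$, which has the same degree as $R_i$ in each component. Hence $(z_\nu-a)_0=R_i$, as claimed.

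\emph{Step 3: a single function.} Since $m\ge r(r+2)$, we can choose $r$ disjoint circuits greedily. At least $m-r(r+2)\ge3r^2$ indices lie outside them. By Step 2, one of the $z_\nu$, which we call $z$, satisfies $R_i=(z-a_i)_0$ for at least $3r$ indices $i$. Divide $3r$ of these indices into $r$ triples.

In a triple, the three functions $z-a_i$ satisfy a linear relation over $\F_q$ with nonzero coefficients. So the triple is a circuit. By the uniqueness in \eqref{eq:y}, its elements $y_b$ lie in $\F_q^*\,(z-a_b)/(z-a_l)$. Apply Step 2 to these $r$ triples. Each remaining repair group is a fiber of a fractional linear transform of $z$ defined over $\F_q$. It is therefore a fiber of $z$.
\end{proof}

\subsection{The Upper Bounds}
\begin{theorem}\label{thm:converse}
Let $\Ccal$ be a code of Goppa type of length $n=mN$.
\begin{itemize}
\item[\rm(i)] If $\delta\le r$, then $s=1$, $g(E_1)\le\delta-1$ and $n\le q+1+2(\delta-1)\sqrt q$.
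\item[\rm(ii)] If $q\ge N^2$, then $n\le\lfloor N/r\rfloor\big(q+1+2(N-1)^2\sqrt q\big)$.
\item[\rm(iii)] If $q\ge N^2$, $t\ge r$ and $m-t>r^2+r$, then $n\le Nq/\gamma+O_N(\sqrt q)$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\sum_jN_j=N$ and $N_j\ge r$, so $s\le N/r$. Part (ii) follows from Lemma~\ref{lem:structure}(iv) and the Hasse--Weil bound.

(i) Here $N<2r$, so $s=1$. Put $g=g(E_1)$. By Lemma~\ref{lem:structure}(iii), $\dim\Lcal(R_1)\ge r+1>1+N/2$. Clifford's theorem forces $N\ge2g-1$. Then Riemann--Roch gives $N+1-g\ge r+1$, that is, $g\le\delta-1$. Apply the Hasse--Weil bound.

(iii) If $\delta\le r$, then $\gamma=N$ and (i) applies. So assume $\delta>r$. We may also assume $m\ge4r^2+2r$, since otherwise $n=O_N(1)$. Take $z$ from Proposition~\ref{prop:pencil}. Its $j$-th component makes $E_j$ an extension of $F=\F_q(z)$ of degree $N_j$. At least $m-1$ elements of $\F_q$ split in every $E_j$.

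Let $\tilde E$ be the compositum of the Galois closures of the extensions $E_j/F$. The same $m-1$ elements split in $\tilde E$. In particular, $\F_q$ is the full constant field of $\tilde E$. We have $[\tilde E:F]\le N!$, and $\tilde E$ is generated by at most $N$ conjugates of the fields $E_j$. Each conjugate has genus at most $(N-1)^2$. Repeated use of Castelnuovo's inequality gives $g(\tilde E)=O_N(1)$. By the Hasse--Weil bound,
\[
(m-1)\,[\tilde E:F]\le|\Pbb^1_{\tilde E}|\le q+O_N(\sqrt q).
\]
Each $N_j$ is at least $r$ and divides $[\tilde E:F]$, and the $N_j$ sum to $N$. By the definition of $\gamma$, we get $[\tilde E:F]\ge\gamma$. Hence $m\le q/\gamma+O_N(\sqrt q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $\nag=mN$. For the upper bound in (i), we may assume $q\ge N^2$ by \eqref{eq:upper}, and we may assume $m>r^2+2r$. Then apply Theorem~\ref{thm:converse}(iii) to the code with $t=r$. The lower bound in (i) is Corollary~\ref{cor:gamma}(i). It applies to infinitely many $q$, for example to all large primes congruent to $1$ modulo $\gamma$, and this gives the upper limit.

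Part (ii) is trivial if $m=1$, and otherwise it follows from Theorem~\ref{thm:converse}(i). Part (iii) is Corollary~\ref{cor:single}(ii), the finitely many $q$ with $2\sqrt q<N$ being absorbed in the constant.
\end{proof}

\begin{remark}
The hyperelliptic $(4,3)$-LRCs and $(g+1,g+1)$-LRCs of \cite{GSF} have length $q+2(\delta-1)\sqrt q-O(1)$. By Theorem~\ref{thm:C}(ii), no code of Goppa type can improve on them by more than an additive constant.
\end{remark}

\section{Concluding Remarks}\label{sec:6}
We have found the order of $n^*$ for every fixed $r$, its exact asymptotics when $\delta/(r\ln q)\to\infty$, and the best leading constant for codes of Goppa type with fixed $r$ and $\delta$. Two questions remain.
\begin{itemize}
\item Does $n^*\le(N/\gamma+o(1))q$ hold for fixed $r$ and $\delta$, without the Goppa hypothesis? Our results only place $\limsup_{q\to\infty}n^*/q$ between $N/\gamma$ and $\delta$. A proof cannot rely on the case $t=1$ alone. Indeed, let $r=2$, and let $4\le N<q$ be powers of $2$. Denniston's maximal arcs \cite{Den} have $\delta q+N$ points and meet every line in $0$ or $N$ points. The lines through a point outside the arc divide it into repair groups. This gives an optimal code with $t=1$ that attains \eqref{eq:upper}, whereas $N/\gamma=(\delta+1)/2<\delta$.
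\item Can the lengths in Theorem~\ref{thm:B} be attained by explicit codes?
\end{itemize}

\appendices
\section{The Bound $d\le\delta q$}\label{app}
We include a proof of the known bound behind \eqref{eq:upper}; see \cite{HXC,HXSCFY}. The repair groups may overlap.

\begin{theorem}
An optimal $(r,\delta)$-LRC with parameters $[n,k,d]_q$ and $k>r$ satisfies $d\le\delta q$.
\end{theorem}
\begin{proof}
Put $t=\lceil k/r\rceil-1\ge1$. Given a nonzero subcode $\Ccal'$, choose a repair group $R$ that meets its support. The code $\Ccal'|_R$ has some dimension $\rho$ with $1\le\rho\le r$, and its minimum distance is at least $\delta$. By the Singleton bound, its support has at least $\rho+\delta-1$ elements. Passing to the words of $\Ccal'$ that vanish on $R$ therefore lowers the dimension by $\rho$, and lowers the size of the support by at least $\rho+\delta-1$.

Start from the whole code and do this $t-1$ times. The dimension stays at least $k-(t-1)r\ge r+1$. Then impose zeros at single coordinates of the support until the dimension is $2$. The resulting subcode has support of size at most
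\[
n-(k-2)-(t-1)(\delta-1)=d+\delta .
\]
Up to scalars it has $q+1$ nonzero words, and each coordinate of the support is nonzero in exactly $q$ of them. Hence $(q+1)d\le q(d+\delta)$, that is, $d\le\delta q$.
\end{proof}

\end{document}
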